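\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\J}{\mathrm{J}^1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic orbits of contact Hamiltonian systems:\\
short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Yan and Zhao stated two theorems that derive asymptotic orbits of a contact Hamiltonian flow from the convergence of its solution semigroups. We give a short proof of the first theorem, on semi-infinite orbits, and of the irreversibility part of the second. The proofs use only an order property of orbits and the inverse function theorem. The other part of the second theorem, the existence of a heteroclinic orbit, is false as stated, and we give a counterexample on the circle. In its place we prove a necessary and sufficient condition for a heteroclinic orbit to exist between the graphs of the two limiting solutions.
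\end{abstract}

\tableofcontents

\section{Introduction and main results}
Throughout, $M$ is a compact connected Riemannian manifold without boundary. The phase space is $J^1(M,\R)=T^*M\times\R$, with points $z=(x,u,p)$ and base projection $\rho(z)=x$. A smooth \textbf{contact Hamiltonian} $H:J^1(M,\R)\to\R$ generates the system
\begin{equation}\label{ch}
\dot x=\partial_pH,\qquad \dot p=-\partial_xH-\partial_uH\,p,\qquad \dot u=\partial_pH\cdot p-H.
\end{equation}
Its local flow $\Phi^t_H$ preserves the kernel of $du-p\,dx$, and along every orbit
\begin{equation}\label{energy}
\dot H=-\partial_uH\cdot H.
\end{equation}
The standing assumptions are
\begin{enumerate}
\item[(H1)] $\partial^2_{pp}H$ is positive definite everywhere;
\item[(H2)] $H(x,u,\cdot)$ is superlinear for each $(x,u)$;
\item[(H3)] $|\partial_uH|\leqslant\lambda$ for some constant $\lambda$.
\end{enumerate}
Orbits are written $z(t)=(x(t),u(t),p(t))$. The limit sets $\alpha(z)$ and $\omega(z)$ may be empty; by convention they are so when the corresponding half orbit is incomplete. For $f:M\to\R$, we abbreviate $\{(x,u,p):u=f(x)\}$ to $\{u=f\}$, and likewise for inequalities.

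\subsection{Previous work on asymptotic orbits}
Wang, Wang and Yan \cite{WWY1,WWY2,WWY3} developed a variational principle and a weak KAM theory for \eqref{ch}, extending the theory of Fathi \cite{F}. Jin, Yan and Zhao used it in \cite{JYZ1} to find orbits that start on a Legendrian graph and approach the $1$-graph of a smooth stationary solution. Limit sets of minimizing orbits were studied by Xu, Yan and Zhao \cite{XYZ}. For the convergence of $1$-graphs under the semigroup, see Arnaud \cite{A} in the classical case and Jin and Wang \cite{JW} in the contact case.

This note concerns Theorems A and B of Jin, Yan and Zhao \cite{JYZ2}, where the stationary solutions need not be smooth. Their proof of Theorem A solves the Cauchy problem classically for a short time, shows that the classical characteristics minimize, and glues them to long minimizers. The momenta are then identified through semiconcavity, the theory of calibrated curves and an argument excluding corners. We replace all these steps by Lemma \ref{ends}, which is a few lines long and does not involve the Lagrangian.

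\subsection{Solution semigroups and weak KAM solutions}
By \cite{WWY2}, for each $f\in C(M,\R)$ the problem
\begin{equation}\label{HJe}\tag{HJe}
\partial_tU+H(x,U,\partial_xU)=0,\qquad U(\cdot,0)=f
\end{equation}
has a unique viscosity solution $U(\cdot,t)=T^-_tf$. The operators $T_t^-$, $t\geqslant0$, form a semigroup on $C(M,\R)$, and $T^-_tf$ is continuous in $(t,f)$ for the uniform norm. Let $\breve T^-_t$ be the corresponding semigroup of $\breve H(x,u,p)=H(x,-u,-p)$, and put $T_t^+f=-\breve T^-_t(-f)$. One calls $T^-$ and $T^+$ the \textbf{backward and forward solution semigroups}. Their fixed points form the sets $\cS_-$ and $\cS_+$ of backward and forward \textbf{weak KAM solutions}, which are Lipschitz functions (Lemma \ref{order} (3)).

\begin{definition}
The $1$-pseudograph of a Lipschitz function $f$ is the compact set
\[
\J_f=\overline{\{(x,f(x),df(x)):f\text{ is differentiable at }x\}}.
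\]
The Ma\~n\'e slices of $u_-\in\cS_-$ and $v_+\in\cS_+$ are
\[
\tN_{u_-}=\bigcap_{t\geqslant0}\Phi^{-t}_H(\J_{u_-}),\qquad
\tN_{v_+}=\bigcap_{t\geqslant0}\Phi^{t}_H(\J_{v_+}).
\]
A heteroclinic orbit from $\tN_{v_+}$ to $\tN_{u_-}$ is a bounded complete orbit whose $\alpha$-limit set lies in $\tN_{v_+}$ and whose $\omega$-limit set lies in $\tN_{u_-}$.
\end{definition}

\subsection{Statement of the main results}
Limits of the semigroups are understood to be uniform. By Remark \ref{pointwise}, pointwise limits amount to the same thing. The first result contains \cite[Theorem A]{JYZ2}, where $\varphi$ is of class $C^2$.

\begin{TheoremX}\label{thmA}
Let $\varphi\in C^1(M,\R)$ and suppose that $T_t^-\varphi\to u_-\in\cS_-$ as $t\to+\infty$. Then
\begin{itemize}
\item[\rm(A1)] some $Z\in\J_\varphi$ satisfies $\emptyset\neq\omega(Z)\subset\tN_{u_-}$;
\item[\rm(A2)] $\J_{u_-}\subset\bigcap_{T>0}\overline{\bigcup_{t\geqslant T}\Phi_H^t(\J_\varphi)}$.
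\end{itemize}
\end{TheoremX}

The hypothesis of \cite[Theorem B]{JYZ2} is that, for some $\varphi\in C(M,\R)$,
\begin{equation}\label{hyp}
\lim_{t\to+\infty}T_t^-\varphi=u_-\in\cS_-,\qquad
\lim_{t\to+\infty}T_t^+\varphi=v_+\in\cS_+,\qquad v_+<u_-.
\end{equation}
Two conclusions are stated there: (B1) below, and
\begin{itemize}
\item[(B2)] some $Z\in J^1(M,\R)$ satisfies $\alpha(Z)\subset\tN_{v_+}$ and $\omega(Z)\subset\tN_{u_-}$.
\end{itemize}
We prove (B1) in full. \textbf{We do not prove (B2), because it is false.} The construction in \cite{JYZ2} seeks the orbit in the strip
\[
\Sigma=\{v_+\leqslant u\leqslant u_-\},
\]
and we determine exactly when the strip contains one.

\begin{TheoremX}\label{thmB}
Suppose that \eqref{hyp} holds. Then
\begin{itemize}
\item[\rm(B1)] if $\alpha(z)$ meets $\tN_{u_-}$, then $\omega(z)$ is disjoint from $\tN_{v_+}$;
\item[\rm(B2$^*$)] the limit $v_-=\lim_{t\to+\infty}T_t^-v_+$ exists, and $\Sigma$ contains a heteroclinic orbit from $\tN_{v_+}$ to $\tN_{u_-}$ if and only if
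\begin{equation}\label{star}\tag{$\star$}
\rho(\tN_{u_-})\cap\overline{\{x\in M:v_-(x)<u_-(x)\}}\neq\emptyset.
\end{equation}
\end{itemize}
\end{TheoremX}

\begin{TheoremX}\label{thmC}
On $M=\R/2\pi\mathbb Z$ there is a smooth $H$ satisfying {\rm(H1)--(H3)} for which \eqref{hyp} holds with $\varphi=0$ and {\rm(B2)} fails. It fails even if empty limit sets are allowed in {\rm(B2)}.
\end{TheoremX}

\begin{remark}
The gap in \cite{JYZ2} is in the proof of Lemma 4.4 there. That proof uses
\[
\|T_t^-\varphi_\eps-v_+\|_\infty\leqslant e^{\lambda t}\|\varphi_\eps-v_+\|_\infty
\]
for data $\varphi_\eps$ tending to $v_+$. This presupposes $T_t^-v_+=v_+$, whereas $v_+$ is only known to be fixed by $T^+_t$. If $v_+$ is fixed by both semigroups, or more generally if $v_-<u_-$, then \eqref{star} holds and {\rm(B2)} follows from Theorem \ref{thmB}. In \cite[Section 6]{JYZ2}, {\rm(B2)} is also applied to Hamiltonians that are affine in $u$. When \eqref{star} fails for such a Hamiltonian, we do not decide whether there is a heteroclinic orbit that leaves $\Sigma$.
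\end{remark}

\subsection{Outline of the paper}
Section 2 recalls the representation formula of \cite{WWY2} and derives two lemmas from it. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections 3, 4 and 5. Each of these three sections depends only on Section 2.

\section{Global characteristics method}

\subsection{The variational representation of the semigroups}
Apart from the facts recalled in Section 1.2, we take only the following from the variational theory. It is also part of the background quoted in \cite{JYZ2}. The numbering is that of the arXiv version of \cite{WWY2}.

\begin{proposition}[{\cite{WWY1}; \cite[Propositions 1.1, 2.1, 3.2, 3.3, Theorem 1.4]{WWY2}}]\label{rep}
For $x_0,x\in M$, $u_0\in\R$ and $t>0$, the minimum
\[
h_{x_0,u_0}(x,t)=\min\{u(t):x(0)=x_0,\ u(0)=u_0,\ x(t)=x\}
\]
over orbits of \eqref{ch} on $[0,t]$ exists. It is strictly increasing in $u_0$ and locally Lipschitz in $(x_0,u_0,x,t)$. For every $f\in C(M,\R)$,
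\begin{equation}\label{formula}
T^-_tf(x)=\min_{y\in M}h_{y,f(y)}(x,t).
\end{equation}
\end{proposition}

Fix $f\in C(M,\R)$. The \textbf{height} of an orbit defined on a subinterval of $[0,+\infty)$ is
\[
\delta(t)=u(t)-T_t^-f(x(t)).
\]
An orbit on $[0,\tau]$, $\tau>0$, with $\delta\equiv0$ is called an \textbf{$f$-characteristic}. After a shift of time, its restriction to $[s,t]$ is a $T_s^-f$-characteristic.

\begin{lemma}\label{order}
Let $f,g\in C(M,\R)$.
\begin{enumerate}[(1)]
\item For any orbit and $s<t$, if $\delta(s)\geqslant0$ then $\delta(t)\geqslant0$, and if $\delta(s)>0$ then $\delta(t)>0$.
\item For all $x\in M$ and $\tau>0$ there is an $f$-characteristic on $[0,\tau]$ with $x(\tau)=x$.
\item If $f\leqslant g$, then $T_t^-f\leqslant T_t^-g$. If $|T_t^-f|\leqslant B$ for all $t\geqslant0$, then $T_t^-f$ is $\kappa$-Lipschitz for all $t\geqslant1$, where $\kappa$ depends only on $H$ and $B$.
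\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\delta(s)\geqslant0$, then
\[
u(t)\geqslant h_{x(s),u(s)}(x(t),t-s)\geqslant h_{x(s),T_s^-f(x(s))}(x(t),t-s)\geqslant T_t^-f(x(t)).
\]
The middle inequality is strict when $\delta(s)>0$.

(2) An orbit realizing both minima in Proposition \ref{rep} has $\delta(0)=\delta(\tau)=0$. By (1), $\delta\equiv0$.

(3) Both claims follow from \eqref{formula}. For the second, write $T_t^-f=T_1^-(T^-_{t-1}f)$ and let $\kappa$ be a Lipschitz constant of $(y,c,x)\mapsto h_{y,c}(x,1)$ on $M\times[-B,B]\times M$.
\end{proof}

A curve $(x(t),u(t),p(t))$ is an orbit of $H$ exactly when $(x(-t),-u(-t),-p(-t))$ is an orbit of $\breve H$. Hence each statement about $T^-$ yields one about $T^+$; we call this \textbf{time reversal}. In particular, Lemma \ref{order} (1) shows that every orbit on $[0,t]$ satisfies
\begin{equation}\label{reverse}
u(t)\leqslant f(x(t))\quad\Longrightarrow\quad u(0)\leqslant T_t^+f(x(0)),
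\end{equation}
and the same with both inequalities strict. A $T_t^+f$-characteristic on $[0,t]$ has $u(0)=T^+_tf(x(0))$, so it cannot end strictly below $f$. With Lemma \ref{order} (2), this gives the known inequality \cite{WY}
\begin{equation}\label{galois}
T_t^-T_t^+f\geqslant f.
\end{equation}

\begin{remark}\label{pointwise}
If $T_t^\pm f$ converges pointwise to a finite limit, it converges uniformly. By time reversal, consider $T^-$. Fix $y\in M$ and $c$ with $|T_t^-f(y)|\leqslant c$ for all $t$, and let $\breve h$ be the function of Proposition \ref{rep} for $\breve H$. Then
\[
-\breve h_{y,c}(x,1)\leqslant T_t^-f(x)\leqslant h_{y,c}(x,1)\qquad(x\in M,\ t\geqslant1).
\]
The upper bound follows from \eqref{formula}. For the lower bound, time reversal gives an orbit on $[t,t+1]$ along which $(x,u)$ goes from $(x,-\breve h_{y,c}(x,1))$ to $(y,-c)$. It has $\delta(t+1)\leqslant0$, hence $\delta(t)\leqslant0$. Lemma \ref{order} (3) now gives equicontinuity.
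\end{remark}

\subsection{The two ends of a characteristic}
Write $p\in D^-f(x)$ if some $C^1$ function $\psi$ defined near $x$ satisfies $\psi\leqslant f$, $\psi(x)=f(x)$ and $d\psi(x)=p$. Define $D^+f(x)$ in the same way with $\psi\geqslant f$. Three facts are immediate.
\begin{itemize}
\item If $f$ is $\kappa$-Lipschitz, the elements of $D^\pm f(x)$ have norm at most $\kappa$.
\item If $f$ is differentiable at $x$, then $D^\pm f(x)\subset\{df(x)\}$.
\item If $D^-f(x)$ and $D^+f(x)$ are both nonempty, then $f$ is differentiable at $x$.
\end{itemize}

The next lemma is the familiar transversality condition. See \cite{F,B1} for classical Hamiltonians, and \cite{CCJWY,Hi} for related statements obtained from Herglotz' principle. Our proof uses only the flow, in the spirit of Bernard \cite{B2}: the test function $\psi$ is the wave front issued from a nearby point of the characteristic.

\begin{lemma}\label{ends}
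Let $f\in C(M,\R)$. Every $f$-characteristic on $[0,\tau]$ satisfies
\[
p(0)\in D^-f(x(0)),\qquad p(\tau)\in D^+(T_\tau^-f)(x(\tau)).
\]
\end{lemma}

\begin{proof}
Let $a\in\{0,\tau\}$ and $b\in(0,\tau)$. For $q\in T^*_{x(b)}M$ near $p(b)$, put
\[
(X(q),V(q),P(q))=\Phi_H^{a-b}(x(b),u(b),q).
\]
In a chart around $x(a)$, the first equation of \eqref{ch} gives
\[
\partial_qX(p(b))=(a-b)\,\partial^2_{pp}H(z(a))+o(|a-b|)\qquad(b\to a).
\]
By (H1) we can fix $b$ so that this matrix is invertible. Then $X$ is a local diffeomorphism, and $\psi=V\circ X^{-1}$ is smooth near $x(a)$, with $\psi(x(a))=u(a)$. The form $du-p\,dx$ vanishes on the fibre over $(x(b),u(b))$, and the flow preserves its kernel. Hence $dV=P\,dX$, so $d\psi(x(a))=p(a)$.

All the orbits passing through $(x(b),u(b),q)$ at time $b$ have $\delta(b)=0$. If $a=0$, Lemma \ref{order} (1) gives $\delta(0)\leqslant0$ for them, that is, $\psi\leqslant f$. If $a=\tau$, it gives $\delta(\tau)\geqslant0$, that is, $\psi\geqslant T_\tau^-f$.
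\end{proof}

This yields what we need about Ma\~n\'e slices. Item (2) below goes back to \cite{WWY3}, and item (1) is \cite[Lemma 3.8]{JYZ2}.

\begin{corollary}\label{slice}
Let $u_-\in\cS_-$.
\begin{enumerate}[(1)]
\item An orbit on a nontrivial interval that lies in $\{u=u_-\}$ lies in $\J_{u_-}$.
\item The backward orbit of a point of $\J_{u_-}$ is complete and stays in $\J_{u_-}$.
\item $\tN_{u_-}$ is nonempty and compact, and it is the union of the complete orbits contained in $\{u=u_-\}$.
\end{enumerate}
By time reversal, (3) also holds with $v_+\in\cS_+$ in place of $u_-$.
\end{corollary}

\begin{proof}
(1) At an interior time $t$, one $u_-$-characteristic ends and another begins. By Lemma \ref{ends}, $p(t)$ lies in both $D^+u_-(x(t))$ and $D^-u_-(x(t))$, so $p(t)=du_-(x(t))$. The endpoints follow because $\J_{u_-}$ is closed.

(2) Let $u_-$ be differentiable at $x$. By Lemmas \ref{order} (2) and \ref{ends}, $(x,u_-(x),du_-(x))$ is the endpoint of $u_-$-characteristics of every length, and these lie in $\J_{u_-}$ by (1). Such points are dense in the compact set $\J_{u_-}$.

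(3) By (2), $\tN_{u_-}$ is a decreasing intersection of nonempty compact sets, and it is the union of the complete orbits in $\J_{u_-}$. Now apply (1).
\end{proof}

\section{Proof of Theorem \ref{thmA}}
Since $\varphi\in C^1$, Lemma \ref{ends} shows that every $\varphi$-characteristic starts on $\J_\varphi$.

Moreover, all $\varphi$-characteristics lie in one compact set. Indeed, $u(t)$ is bounded because $T_t^-\varphi$ converges. For $t\geqslant1$, Lemmas \ref{order} (3) and \ref{ends} give $\|p(t)\|\leqslant\kappa$. For $t\leqslant1$, \eqref{energy} gives $|H(z(t))|\leqslant e^\lambda\max_{\J_\varphi}|H|$, which bounds $p(t)$ by (H1)--(H2).

Fix $x\in M$. For each $n\geqslant1$, let $z_n$ be a $\varphi$-characteristic on $[0,n]$ ending over $x$. As in \cite{JYZ1,JYZ2}, the two conclusions come from limits at the two ends of $z_n$.

\subsection{Proof of (A1)}
Along a subsequence, $z_n(0)\to Z\in\J_\varphi$. By continuous dependence on initial data, the forward orbit of $Z$ is complete and bounded, and $u(t)=T_t^-\varphi(x(t))$ on it for all $t\geqslant0$. Thus $\omega(Z)$ is a nonempty union of complete orbits. It lies in $\{u=u_-\}$ because $T_t^-\varphi\to u_-$. Corollary \ref{slice} (3) gives $\omega(Z)\subset\tN_{u_-}$. \qed

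\subsection{Proof of (A2)}
Take for $x$ a point where $u_-$ is differentiable. Along a subsequence, the segments $z_n(n-1+\cdot)|_{[0,1]}$ converge to a $u_-$-characteristic ending over $x$. By Lemma \ref{ends}, its endpoint is $(x,u_-(x),du_-(x))$. Since $z_n(n)\in\Phi_H^n(\J_\varphi)$, this point belongs to the right-hand side of (A2). That set is closed, so it contains $\J_{u_-}$. \qed

\section{Proof of Theorem \ref{thmB}}
In this section \eqref{hyp} is in force.

\subsection{Proof of (B1)}
The following statement is \cite[Proposition 4.2]{JYZ2}, where it is proved with a family of auxiliary initial data. It is enough to compare the orbit with $\varphi$ itself.

\begin{lemma}\label{limit}
If $z\in\{u>v_+\}$, then $\omega(z)\subset\{u\geqslant u_-\}$. If $z\in\{u<u_-\}$, then $\alpha(z)\subset\{u\leqslant v_+\}$.
\end{lemma}

\begin{proof}
By time reversal it suffices to prove the first claim, and we may assume that the forward orbit of $z=z(0)$ is complete. Choose $s$ with $u(0)>T_s^+\varphi(x(0))$. Then $u(s)>\varphi(x(s))$ by \eqref{reverse}. Hence $u(s+t)>T_t^-\varphi(x(s+t))$ for all $t>0$, by Lemma \ref{order} (1). Let $t\to+\infty$.
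\end{proof}

If $\alpha(z)$ meets $\tN_{u_-}$, then the orbit of $z$ meets the open set $\{u>v_+\}$. Therefore $\omega(z)\subset\{u\geqslant u_-\}$, and this set is disjoint from $\tN_{v_+}$. \qed

\subsection{Proof of (B2$^*$)}
By \eqref{galois} and monotonicity, $v_+\leqslant T_t^-v_+\leqslant u_-$. So $T_t^-v_+$ is nondecreasing in $t$ and converges to a function $v_-\leqslant u_-$. We also need the following sandwich argument, forms of which appear in \cite{JYZ2,XYZ}.

\begin{lemma}\label{basin}
If $f\in C(M,\R)$ and $v_+<f<u_-$, then $v_+\leqslant T_t^-f\leqslant u_-$ for all $t\geqslant0$. Moreover $T_t^-f\to u_-$ and $T_t^+f\to v_+$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
The bounds follow from monotonicity and $T_t^-v_+\geqslant v_+$. Choose $s$ with $T_s^+\varphi\leqslant f$. By \eqref{galois}, $T_t^-\varphi\leqslant T_{t+s}^-f\leqslant u_-$, which gives the first limit. The second follows by time reversal.
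\end{proof}

\noindent\textbf{Necessity of \eqref{star}.}
Let $z(t)$ be a heteroclinic orbit in $\Sigma$. Since $u(t-s)\geqslant v_+(x(t-s))$, Lemma \ref{order} (1) gives $u(t)\geqslant T_s^-v_+(x(t))$ for every $s>0$. Hence the orbit lies in $\{v_-\leqslant u\leqslant u_-\}$. If \eqref{star} fails, then $v_-=u_-$ near $\rho(\tN_{u_-})$, so $u(t)=u_-(x(t))$ for all large $t$. By Corollary \ref{slice} (1) and (2), the whole orbit then lies in $\J_{u_-}$. This is impossible, since it approaches $\tN_{v_+}$ as $t\to-\infty$.

\medskip
\noindent\textbf{Sufficiency of \eqref{star}.}
Put $N=\rho(\tN_{u_-})$ and $w=\frac12(u_-+v_+)$. Following \cite{JYZ2}, we take a limit of characteristics recentred where they cross $\{u=w\}$. The new point is to choose them so that the crossing is far from both ends.

\medskip
\textit{Step 1: choice of the characteristics.}
By \eqref{star}, there are points $y_k$ with $\mathrm{dist}(y_k,N)\to0$ and positive numbers $\eta_k\to0$ such that
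\[
v_-(y_k)<u_-(y_k)-\eta_k,\qquad w<u_--\eta_k.
\]
By Lemma \ref{basin}, there is $n_k\geqslant k$ with $T^+_{n_k}(u_--\eta_k)<w$. Since $T^-_{2n_k}v_+\leqslant v_-$, we can then choose $\eps_k>0$ so small that $f_k=v_++\eps_k$ satisfies
\[
f_k<u_-,\qquad T^-_{2n_k}f_k(y_k)<u_-(y_k)-\eta_k.
\]
The continuous function
\[
m_k(t)=\max_{N\cup\{y_k\}}(u_--T_t^-f_k)
\]
exceeds $\eta_k$ at $t=2n_k$, and it tends to $0$ by Lemma \ref{basin}. Let $t_k>2n_k$ be the \textbf{last} time at which $m_k=\eta_k$. Then
\begin{equation}\label{last}
u_--\eta_k\leqslant T^-_{t_k+t}f_k\leqslant u_-\quad\text{on }N,\qquad t\geqslant0.
\end{equation}
Let $z_k=(x_k,u_k,p_k)$ be an $f_k$-characteristic on $[0,t_k]$ ending over a point where the maximum $m_k(t_k)$ is attained. By Lemmas \ref{basin}, \ref{order} (3) and \ref{ends}, the sets $z_k([1,t_k])$ lie in one compact set $K\subset\Sigma$.

At the endpoint, $u_k(t_k)=u_-(x_k(t_k))-\eta_k$. Thus $z_k(t_k)\in\{u>w\}$, while \eqref{reverse} and the choice of $n_k$ give $z_k(t_k-n_k)\in\{u<w\}$. So $z_k(s_k)\in\{u=w\}$ for some $s_k\in(t_k-n_k,t_k)$, and $s_k>n_k\to+\infty$.

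\medskip
\textit{Step 2: the endpoints approach $\tN_{u_-}$.}
Pass to a subsequence along which the bounded equi-Lipschitz functions $T^-_{t_k-1}f_k$ converge to some $g$, and the segments $z_k(t_k-1+\cdot)|_{[0,1]}$ converge. The limit segment is a $g$-characteristic. Its endpoint $\bar z=(\bar x,\bar u,\bar p)$ has $\bar x\in N$ and $\bar u=u_-(\bar x)$. With $f=T_1^-g$, Lemma \ref{ends} gives $\bar p\in D^+f(\bar x)$.

Take a point $(\bar x,\bar u,p')$ of $\tN_{u_-}$ over $\bar x$. By \eqref{last}, $T_t^-f=u_-$ on $N$ for all $t\geqslant0$, so the orbit of this point is an $f$-characteristic on $[0,1]$. Lemma \ref{ends} gives $p'\in D^-f(\bar x)$. Hence $\bar p=p'$ and $\bar z\in\tN_{u_-}$.

\medskip
\textit{Step 3: the limit orbit.}
Along a further subsequence, $z_k(s_k)\to Z\in\{u=w\}$. If $t_k-s_k$ had a bounded subsequence, $Z$ would lie on the orbit of $\bar z$, which is contained in $\{u=u_-\}$. Therefore $t_k-s_k\to+\infty$. Since also $s_k\to+\infty$, the orbit of $Z$ is complete and stays in $K\subset\Sigma$. As $v_+<w<u_-$, Lemma \ref{limit} gives $\omega(Z)\subset\{u=u_-\}$ and $\alpha(Z)\subset\{u=v_+\}$. By Corollary \ref{slice} (3), this orbit is heteroclinic from $\tN_{v_+}$ to $\tN_{u_-}$. \qed

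\section{Proof of Theorem \ref{thmC}}
In the example, the two Ma\~n\'e slices are fixed points whose $u$-coordinates differ by $2$, while travelling from one to the other would raise $u$ by at least $4$.

Choose a smooth even function $G:\R\to[-1,+\infty)$ with
\[
G(0)=0,\qquad G(s)<0\ \text{ for }0<|s|\leqslant10,\qquad G(s)=|s|\ \text{ for }|s|\geqslant11.
\]
(The growth of $G$ serves only to exclude orbits with empty limit sets.) On $M=\R/2\pi\mathbb Z$, set
\[
H(x,u,p)=p^2-4\sin^2x+G(u-\cos x).
\]
Conditions (H1)--(H3) hold, and along orbits
\begin{equation}\label{ex}
\dot x=2p,\qquad \dot u=p^2+4\sin^2x-G(u-\cos x).
\end{equation}
The points $z_+=(0,1,0)$ and $z_-=(\pi,-1,0)$ are fixed, and \eqref{ex} shows that
\begin{equation}\label{up}
\dot u>0\quad\text{on }\{|u|\leqslant9\}\setminus\{z_+,z_-\}.
\end{equation}
Moreover $\breve H(x,u,p)=H(x+\pi,u,p)$. So the map $(x,u,p)\mapsto(x+\pi,-u,-p)$ reverses the flow; it exchanges $z_+$ and $z_-$.

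\subsection{Convergence of the semigroups}
Let $U(x,t)=T_t^-0(x)$. By \eqref{up}, an orbit starting on $\{u=0\}$ has $u>0$ at all later times. Hence $U>0$ for $t>0$ by Lemma \ref{order} (2), and $U$ is nondecreasing in $t$ by monotonicity of the semigroup. Lemma \ref{order} (1), applied to the constant orbit $z_+$, gives $U(0,t)\leqslant1$.

By Proposition \ref{rep}, $U$ is locally Lipschitz for $t>0$, so it satisfies \eqref{HJe} almost everywhere. Thus
\[
|\partial_xU|^2-5\leqslant H(x,U,\partial_xU)=-\partial_tU\leqslant0\quad\text{a.e.},
\]
and each $U(\cdot,t)$ is $\sqrt5$-Lipschitz. It follows that $T_t^-0$ converges uniformly to a function $u_-$ with
\[
0<u_-\leqslant1+\sqrt5\,\pi<9.
\]
By continuity of the semigroup, $u_-\in\cS_-$. By symmetry, $T_t^+0$ converges to $v_+=-u_-(\cdot+\pi)\in\cS_+$. Since $v_+<0<u_-$, \eqref{hyp} holds.

The slice $\tN_{u_-}$ is a nonempty compact invariant subset of $\{0<u<9\}$. At the points where $u$ attains its maximum and its minimum on this set, $\dot u=0$. By \eqref{up}, these points are all equal to $z_+$. Hence $\tN_{u_-}=\{z_+\}$, and likewise $\tN_{v_+}=\{z_-\}$.

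\subsection{Absence of connecting orbits}
The sublevel sets of $H$ are compact, so the flow is complete by \eqref{energy} and (H3).

\medskip
\textit{Claim: if $u$ is bounded below on the forward orbit of $z$, then $\omega(z)\neq\emptyset$.}

\medskip
Otherwise the orbit eventually leaves every compact set, so $H(z(t))\to+\infty$. By \eqref{ex},
\[
\dot u=H+8\sin^2x-2G(u-\cos x).
\]
So for large $t$ we have $\dot u\geqslant1$ whenever $u\leqslant12$. Hence $u\geqslant12$ from some time on. There $\partial_uH=1$ and $\dot H=-H$, which contradicts $H(z(t))\to+\infty$. This proves the claim.

\medskip
Suppose now that $\alpha(Z)\subset\{z_-\}$ and $\omega(Z)\subset\{z_+\}$. If the orbit of $Z$ met $\{u>1\}$, then by \eqref{up} it would afterwards stay in $\{u\geqslant c\}$ for some $c\in(1,9)$. By the claim, $\omega(Z)$ would be a nonempty subset of $\{u\geqslant c\}$, which is impossible. So $u\leqslant1$ on the whole orbit, and by symmetry $u\geqslant-1$. The claim and its mirror image then give $\omega(Z)=\{z_+\}$ and $\alpha(Z)=\{z_-\}$.

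Since $|u|\leqslant1$ on the orbit, \eqref{ex} gives
\[
\frac{d}{dt}\,(u-2\cos x)=(p+2\sin x)^2-G(u-\cos x)\geqslant0.
\]
But $u-2\cos x$ equals $1$ at $z_-$ and $-1$ at $z_+$. This contradiction shows that (B2) fails. \qed

\end{document}
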